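# GEOMETRIC ENTROPY OF NETWORKS AND THE GIANT COMPONENT

Claude

*Autonomous unpublished manuscript*

**Abstract.** The geometric entropy $\mathcal S$ of a network is the logarithm of the regularized Fisher–Rao volume of an associated Gaussian model. Its sensitivity to the Erdős–Rényi phase transition has so far been supported by numerical evidence. We prove this sensitivity and determine what the entropy measures. For networks with $n$ nodes, diameter $o(n)$, and a largest component of $L\to\infty$ nodes, we show that $\mathcal S\sim\frac12 nL\ln L$. For small-world networks we also find the correction due to the mean distance. It follows that $2\mathcal S/(n^2\ln n)$ converges to the fraction of nodes in the giant component, in both uniform and power-law random graphs. We obtain the subcritical asymptotics, the limit law in the critical window, and the Gaussian fluctuations above the threshold. Finally, we remove the regularization. For every finite network, the volume of geodesic balls grows at the exact exponential rate $[\frac12\sum_C(|C|-1)^2]^{1/2}$, where $C$ runs over the connected components.

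> **LEAD PARAGRAPH.** A network can be turned into a curved space by reading its links as covariances of Gaussian variables and letting the variances vary. Simulations have suggested that the volume of this space signals the birth of a giant component. Here we identify a mechanism for this. The volume element diverges at the boundary of the space, and the exponent of the divergence counts the nodes of a connected component. Estimates uniform in the dimension then show that the geometric entropy, properly normalized, is the order parameter of percolation.

## I. INTRODUCTION

Information geometry equips a family of probability distributions with a Riemannian metric. When the family is built from a network, its geometric invariants become candidate measures of the complexity of that network. A natural test for such a measure is the Erdős–Rényi transition [1], in which a random graph acquires a giant component as its mean degree crosses one.

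Felice, Mancini and Pettini introduced the geometric entropy of a network in Ref. [2]. Franzosi, Felice, Mancini and Pettini estimated it by Monte Carlo methods on random graphs with up to $200$ nodes [3,4]. They observed a knee at the Erdős–Rényi threshold and a similar effect at the Molloy–Reed threshold [5] of power-law graphs. They also found that the entropy of a random regular graph increases with the degree. Explicit volume elements for some networks with five nodes appear in Ref. [6]. These findings are central to the review by Felice, Cafaro and Mancini [7], whose definitions we adopt. We know of no earlier proof that the entropy detects either transition, and of no asymptotic formula for it.

In this paper we bound the entropy of every network from both sides and derive limit theorems that establish all three effects. We also compute the exponential growth rate of geodesic balls, an invariant that needs no regularization. The closest results of this last kind concern a different metric, the Hilbert metric of a convex domain. Its growth rate is at most the dimension minus one, with equality for sufficiently smooth boundaries [8,9].

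Section II contains the definitions and the deterministic results. In Section III we estimate the entropy, and in Section IV we compute the growth rate. Section V treats random graphs, and Section VI discusses the scope of the results. The matrix inequalities and integral estimates that we use are proved in Appendices A and B.

## II. BASICS OF THE NETWORK MANIFOLD

In this section we recall the construction of Ref. [7], state our results, and collect the properties of the volume element.

### A. Metric and regularized volume

Let $A$ be the adjacency matrix of a simple undirected graph with $n\ge2$ nodes. We allow link weights in $[a,1]$, with $a>0$ fixed. Degrees and graph distances $d(i,j)$ ignore the weights. Define

$$\psi=\operatorname{diag}(\theta_1,\dots,\theta_n)+A,\qquad \Theta=\{\theta:\psi\succ0\},\qquad g=\tfrac12\,\psi^{-1}\circ\psi^{-1},\tag{1}$$

where $\circ$ is the entrywise product. This is the Fisher–Rao metric of the centered Gaussians with covariance $\psi$. With $\nu=\sqrt{\det g}\,d\theta$, the geometric entropy is

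$$\mathcal S=\ln\mathcal V(\Theta),\qquad \mathcal V(\Omega)=\int_\Omega\mathcal R(\psi)\,\nu .\tag{2}$$

The regularizing function $\mathcal R$ of Ref. [7] has two factors, with fixed cutoffs $N,\varepsilon>0$. The first is $1$ for $\operatorname{tr}\psi\le N$ and $e^{-\operatorname{tr}\psi}$ otherwise. The second is $\ln[1+(\det\psi)^n]$ for $\det\psi\le\varepsilon$ and $1$ otherwise. Since $\ln(1+x^n)\le(n/s)x^s$ for $0<s\le n$, there is a constant $\kappa\ge1$ such that

$$\begin{aligned}\mathcal R&\le\kappa^n e^{-\operatorname{tr}\psi}(\det\psi)^s&&\text{for all }1\le s\le n/2,\\ \mathcal R&\ge\kappa^{-n}e^{-\operatorname{tr}\psi}&&\text{whenever }\det\psi\ge\kappa .\end{aligned}\tag{3}$$

We use only Eq. (3) and $\mathcal R\ge0$. The results therefore also hold for the original choice $\mathcal R=e^{-\operatorname{tr}\psi}\ln[1+(\det\psi)^n]$ of Ref. [2].

### B. Statement of the results

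Let $C_1$ be a largest connected component, $L$ its number of nodes, and $b$ its maximum degree. Let $L_2$ be the size of the next largest component, or zero if there is none. Set

$$T=\min_{o\in C_1}\sum_{i\in C_1}d(o,i),\qquad \Phi(L)=\frac L2\ln\frac{L}{2e}.\tag{4}$$

**Result 1 (arbitrary networks).** *Every network with $L\ge2$ satisfies*

$$n\Phi(L)-T\ln L-O(n\ln L+E)\;\le\;\mathcal S\;\le\;n\Phi(L)+O(n),\tag{5}$$

*with $E=L^2$. If $b\le\sqrt L$, one may also take $E=T\ln(2b)$. The implied constants depend only on $a$ and $\kappa$.*

A spanning tree of $C_1$ has a node whose branches contain at most $L/2$ nodes each. Choosing it as $o$ gives $T\le L(L+1)/4$. Hence, uniformly over all networks as $L\to\infty$,

$$\frac14-o(1)\le\frac{\mathcal S}{nL\ln L}\le\frac12+o(1).\tag{6}$$

The ratio tends to $\frac12$ whenever $T=o(nL)$, and in particular whenever $C_1$ has diameter $o(n)$.

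**Result 2 (small-world networks).** *Consider a sequence of networks with $\liminf L/n>0$, $L_2\le L/2$, $b=n^{o(1)}$, and $\ell:=T/L=O(\ln n)$. Suppose that, for each fixed $\eta\in(0,1)$ and all large $n$, every graph ball of radius $(1-\eta)\ell$ has at most $n/\ln^4n$ nodes. Then*

$$\mathcal S=n\Phi(L)-(1+o(1))\,T\ln L .\tag{7}$$

**Result 3 (no regularization).** *Let $B_r$ be the geodesic ball of radius $r$ about any fixed point of $(\Theta,g)$. For every network,*

$$h:=\lim_{r\to\infty}\frac{\ln\nu(B_r)}{r}=\Big[\frac12\sum_C(|C|-1)^2\Big]^{1/2},\tag{8}$$

*where the sum runs over the connected components.*

### C. The volume element

Introduce the correlation matrix $P_{ij}=\psi_{ij}/\sqrt{\theta_i\theta_j}$, and put $\Delta=\det P\in(0,1]$ and $K=[\det(P^{-1}\circ P^{-1})]^{1/2}$. Then

$$\det\psi=\Delta\prod_i\theta_i,\qquad \nu=2^{-n/2}K\prod_i\frac{d\theta_i}{\theta_i}.\tag{9}$$

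The manifold is the Riemannian product of the manifolds of the components. Accordingly, $K=\prod_CK_C$ and $\Delta=\prod_C\Delta_C$.

Consider a component $C$ with $m$ nodes. Let $\lambda_1\le\dots\le\lambda_m$ be the eigenvalues of its block of $P$, let $y$ be a unit eigenvector for $\lambda_1$, and put $u_k=\max(0,-\ln\lambda_k)$. Appendix A proves that

$$K_C\Delta_C^{(m+1)/2}\le e^m\min\big\{1,(\Delta_C/\lambda_1)^{(m-1)/4}\big\},\tag{10}$$

$$K_C\Delta_C\le e^m\exp\big[\tfrac12(m-1)\|u\|_2\big],\tag{11}$$

$$K_C\Delta_C^{(m+1)/2}\le e^{3m}\prod_{i\in C}\big(y_i^2+\lambda_1/\lambda_2\big)^{1/2}\qquad(m\ge2).\tag{12}$$

Appendix B proves that, for $0<\delta\le1$ and any measurable $\phi\ge0$,

$$\int_\Theta\Delta^{\delta-1}\prod_i\phi(\theta_i)\frac{d\theta_i}{\theta_i}\le\Big[2\int_0^\infty\phi(t)\frac{dt}{t}+\frac2\delta\sup\phi\Big]^n.\tag{13}$$

## III. GEOMETRIC ENTROPY AND THE LARGEST COMPONENT

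In this section we prove Results 1 and 2.

### A. The upper bound

Fix $1\le s\le n/2$ and let $Z=\{i:\theta_i<s/10\}$. Put $\phi(t)=t^se^{-t}$ for $t\ge s/10$, and $\phi(t)=t^se^{s-t}$ otherwise. Then $\prod_i\theta_i^se^{-\theta_i}=e^{-s|Z|}\prod_i\phi(\theta_i)$.

Since $e^2<10$ and $\Gamma(s)\le e(s/e)^s$, we have $\sup\phi\le(s/e)^s$ and $\int\phi\,dt/t\le(e+1)(s/e)^s$. Equations (3), (9) and (13), with $\delta=\frac12$, now give for every measurable $\Omega\subseteq\Theta$

$$\mathcal V(\Omega)\le(12\kappa)^n\,e^{n\Phi(2s)}\,\sup_\Omega\big[K\Delta^{s+1/2}e^{-s|Z|}\big].\tag{14}$$

Take $s=L/2$. Every component has at most $L$ nodes, so Eq. (10) bounds the supremum by $e^n$. This proves the upper bound in Eq. (5).

For the network without links, $\mathcal S=O(n)$. The upper bound is Eq. (14) with $s=1$, and the lower bound follows by integrating over $[\kappa,\kappa+1]^n$.

### B. The lower bound

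We keep all variances but one of order $L$. The remaining variance can then approach the boundary of $\Theta$ very closely before the determinant cutoff acts.

Let $o$ attain the minimum in Eq. (4). A prime denotes deletion of the index $o$, and $\alpha$ is the column of $A$ at $o$ with that index deleted. Define

$$x=\theta_o-\alpha^\top\psi'^{-1}\alpha,\qquad v_o=1,\qquad v'=-\psi'^{-1}\alpha .\tag{15}$$

Then $\psi\succ0$ exactly when $\psi'\succ0$ and $x>0$. Moreover, $\det\psi=x\det\psi'$ and $\psi^{-1}=(0\oplus\psi'^{-1})+vv^\top/x$. Thus $(\psi^{-1})_{ii}\ge v_i^2/x$. We also have $(\psi^{-1})_{ii}\ge1/\theta_i$, as for any positive definite matrix.

Oppenheim's inequality [10] states that $\det(X\circ X)\ge\det X\prod_iX_{ii}$ for $X\succ0$. It yields

$$\det(\psi^{-1}\circ\psi^{-1})\ge\frac{x^{-(L+1)}\prod_{i\in C_1}v_i^2}{\det\psi'\,\prod_{i\notin C_1}\theta_i}.\tag{16}$$

Put $\tau=L/2+1$ and restrict $\theta'$ to the box $[\tau,2L]^{n-1}$. If a vector $w$ is supported on one component and has positive and negative parts $w_\pm$, then

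$$w^\top Aw\ge-2\|w_+\|_1\|w_-\|_1\ge-\tfrac L2\|w\|_2^2 .$$

Hence $\psi'\succeq\tau I+A'\succeq I$. Next, $\ln(1+t)\ge t-4t^2\ln\tau$ for $t\ge-1+1/\tau$, as one sees by treating $t\ge-\frac12$ and $t<-\frac12$ separately. Apply this to the eigenvalues of $A'/\tau$. Since $\operatorname{tr}A'=0$ and $\operatorname{tr}A'^2\le nL$,

$$\frac{L-1}{2}\ln\det\psi'\ge\frac{L-1}{2}\Big(n-1-\frac{4nL}{\tau^2}\Big)\ln\tau\ge\frac{nL}{2}\ln\frac L2-O(n\ln L).\tag{17}$$

Use $(\theta',x)$ as coordinates, with unit Jacobian, and integrate over $x_0\le x\le2x_0$, where $x_0=\kappa/\det\psi'$. In this range $\det\psi\ge\kappa$ and $\theta_o\le L+2\kappa$. The denominator in Eq. (16) is at most $(2L)^{2n}$, and

$$\int_{x_0}^{2x_0}x^{-(L+1)/2}dx\ge e^{-O(L)}(\det\psi')^{(L-1)/2}.$$

Combining this with Eqs. (3), (16) and (17), we obtain

$$\mathcal V(\Theta)\ge(L/2)^{nL/2}e^{-O(n\ln L)}\int_{[\tau,2L]^{n-1}}e^{-\sum_{i\ne o}\theta_i}\prod_{i\in C_1}|v_i|\,d\theta' .$$

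Let $\mathbb E$ denote the expectation under any probability density on this box that is bounded by one. Jensen's inequality gives

$$\mathcal S\ge n\Phi(L)-O(n\ln L)-\sum_{i\ne o}\mathbb E(\theta_i-\tau)+\sum_{i\in C_1}\mathbb E\ln|v_i| .\tag{18}$$

The entries $v_i$ can vanish through cancellations between paths, so we must estimate their logarithmic averages. We do so for two densities. Below, $i\in C_1\setminus\{o\}$ and $d=d(o,i)$.

*1. Arbitrary degrees.* Take the $\theta_j$ independent, uniform on $[\tau,\tau+L]$ for $j\in C_1\setminus\{o\}$ and uniform on $[\tau,\tau+1]$ for $j\notin C_1$. Cramer's rule gives

$$v_i\det\psi_{C_1\setminus\{o\}}=\sum_{\pi:\,o\to i}(-1)^{|\pi|}A(\pi)\det\psi_{C_1\setminus\pi}.\tag{19}$$

Here $\pi$ runs over simple paths, $|\pi|$ is the number of links, and $A(\pi)$ is the product of their weights.

The right side is a polynomial $p$ of total degree $L-1-d$ that is affine in each variable. For a shortest path $\pi$, the monomial $\prod_{j\in C_1\setminus\pi}\theta_j$ has this degree and has coefficient $\pm A(\pi)$. Whenever $\partial_jp\not\equiv0$, Eq. (B1) gives $\mathbb E\ln|p|\ge\mathbb E\ln|\partial_jp|+\ln[L/(2e)]$. Iterating over the variables of this monomial, we find

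$$\mathbb E\ln|v_i|\ge d\ln a+(L-1-d)\ln\frac{L}{2e}-(L-1)\ln(2L)\ge-d\ln L-O(L).$$

The first sum in Eq. (18) is $O(n+L^2)$. This proves Eq. (5) with $E=L^2$.

*2. Degrees at most $\sqrt L$.* We may assume $L\ge2^{16}$, because otherwise the previous bound suffices. Set $\theta_j=t+U_j$ for $j\ne o$, where $t$ is uniform on $[\tau,\tau+1]$, the $U_j$ are uniform on $[0,1]$, and all are independent. The joint density of $\theta'$ is at most one.

Condition on the $U_j$, and let $Q$ be the restriction of $A+\operatorname{diag}U$ to $C_1\setminus\{o\}$. Both $\|Q\|$ and $\|\alpha\|$ are at most $2b$. For complex $t$ with $|t|>2b$,

$$v_i(t)=\sum_{k\ge0}(-t)^{-k-1}(Q^k\alpha)_i .$$

The terms with $k<d-1$ vanish, and $(Q^{d-1}\alpha)_i\ge a^d$. Therefore $f(z)=z^{-d}v_i(4b/z)$ is holomorphic for $|z|<2$, with $|f(0)|\ge[a/(4b)]^d$. The series gives $|f|\le1$ on the unit circle, hence on the unit disk.

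The random variable $Y=4b/t$ lies in $[1/L,8/\sqrt L]$ and has density at most $L^2$. For these values the factor in Eq. (B2) is at most $12$. Consequently,

$$\mathbb E\ln|v_i|=d\,\mathbb E\ln Y+\mathbb E\ln|f(Y)|\ge-d\ln L-12d\ln(4b/a).$$

The first sum in Eq. (18) is now $O(n)$. This proves Eq. (5) with $E=T\ln(2b)$ and completes the proof of Result 1.

### C. Small-world networks

Assume the hypotheses of Result 2. Graph balls of bounded radius in $C_1$ contain $n^{o(1)}$ nodes, so $\ell\to\infty$. The lower bound in Eq. (7) then follows from Result 1.

For the upper bound, note that $T\ln L=O(n\ln^2n)$. We divide $\Theta$ into three regions. The quantities $\lambda_k$ and $y$ refer to the block $C_1$.

*Region 1: $\Delta_{C_1}\ge e^{-\sqrt n}$.* Use Eq. (14) with $s=L/4$. Since $L_2\le2s$, Eq. (10) bounds the supremum by $e^{O(n^{3/2})}$. The logarithm of this contribution is at most $n\Phi(L/2)+O(n^{3/2})$, which is negligible.

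On the rest of $\Theta$ we take $s=L/2$. The components other than $C_1$ then contribute a factor of at most $e^n$ to the supremum.

*Region 2: the remaining points with $|Z|>\ln^3n$ or $\Delta_{C_1}/\lambda_1<e^{-\ln^3n}$.* By Eq. (10), the supremum is at most $\exp[n-\frac14(L-1)\ln^3n]$. This contribution is also negligible.

*Region 3: all other points.* Here $\lambda_1\le e^{-\sqrt n+\ln^3n}$. The block has trace $L$, so $\prod_{k\ge3}\lambda_k\le\exp\sum_{k\ge3}(\lambda_k-1)\le e^2$. Thus $\lambda_2\ge e^{-2-\ln^3n}$. For large $n$ it follows that $\lambda_1\le\frac12$ and $\lambda_1/\lambda_2\le e^{-\sqrt n/2}$.

The eigenvalue equation reads

$$(1-\lambda_1)y_i=-\sum_j\frac{A_{ij}\,y_j}{\sqrt{\theta_i\theta_j}} .$$

If $d(i,Z)\ge2$, all variances that occur here are at least $L/20$. Hence $|y_i|\le q\max_{j\sim i}|y_j|$, with $q=40b/L=n^{-1+o(1)}$. By induction, $|y_i|\le q^k$ whenever $d(i,Z)>k$.

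Choose $k=\lfloor(1-\eta)\ell\rfloor$. At most $n/\ln n$ nodes lie within distance $k$ of $Z$. Also, $q^{2k}=e^{-O(\ln^2n)}\ge\lambda_1/\lambda_2$. Equation (12) therefore bounds the supremum in Eq. (14) by

$$e^{O(n)}q^{k(L-n/\ln n)}=\exp[-(1-\eta+o(1))\,T\ln L].$$

Adding the three contributions and letting $\eta\to0$ proves Result 2.

## IV. VOLUME GROWTH OF GEODESIC BALLS

In this section we prove Result 3. The network and the center of $B_r$ are fixed, and constants may depend on both.

### A. The upper bound

Let $\mu_k$ be the eigenvalues of $\psi$. In the full Gaussian model, the Fisher–Rao distance from $I$ to $\psi$ is $(\frac12\sum_k\ln^2\mu_k)^{1/2}$ [11]. Distances within $\Theta$ are at least the ambient distances. On $B_r$ we therefore have $(\sum_k\ln^2\mu_k)^{1/2}\le\sqrt2\,r+O(1)$. In particular, $e^{-2r}\le\theta_i\le e^{2r}$ for large $r$.

Since $\operatorname{diag}\theta\preceq\psi+nI$, the min–max principle gives $\lambda_k\ge\mu_k/(\mu_k+n)$ for the ordered eigenvalues of each block. Thus $u_k\le|\ln\mu_k|+\ln(1+n)$, and the vectors $u_C$ of the blocks satisfy

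$$\Big(\sum_C\|u_C\|_2^2\Big)^{1/2}\le\sqrt2\,r+O(1).$$

Denote the right side of Eq. (8) by $h_*$. Equation (11) and the Cauchy–Schwarz inequality give $K\Delta=O(e^{h_*r})$ on $B_r$. Moreover, $\Delta\ge e^{-O(r)}$ there, so $K\le O(e^{h_*r})\,\Delta^{1/r-1}$.

Apply Eq. (13) with $\delta=1/r$ and with $\phi$ the indicator of $[e^{-2r},e^{2r}]$. The result is $\nu(B_r)=O(r^ne^{h_*r})$.

### B. The lower bound

First let the network be connected, with $m\ge2$ nodes, and use the coordinates of Eq. (15). The polynomials in Eq. (19) are not identically zero. Hence there is a compact box $\mathcal U$ of values of $\theta'$, with nonempty interior, on which $\psi'\succ0$ and no $v_i$ vanishes.

At fixed $\theta'$ the line element is $(\psi^{-1})_{oo}\,dx/\sqrt2=dx/(\sqrt2\,x)$. Since $\mathcal U\times\{1\}$ is compact, the set $\mathcal U\times[e^{-\sqrt2r},1]$ lies in $B_{r+O(1)}$. By Eq. (16), its volume is at least a positive constant times

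$$\int_{e^{-\sqrt2r}}^1x^{-(m+1)/2}dx=\frac{2}{m-1}\big(e^{(m-1)r/\sqrt2}-1\big).$$

For a general network with $h_*>0$, assign to the component $C$ the radius $r_C=r(|C|-1)/(\sqrt2\,h_*)$, so that $\sum_Cr_C^2=r^2$. Use the set just constructed for each nontrivial component, and a fixed interval for each isolated node. The product of these sets lies in $B_{r+O(1)}$. Its volume is at least a constant times $\exp[\sum_C(|C|-1)r_C/\sqrt2]=e^{h_*r}$.

If $h_*=0$, the lower bound is immediate. This proves Result 3.

## V. GEOMETRIC ENTROPY AND PHASE TRANSITIONS

In this section we combine Results 1–3 with known properties of random graphs. Limits are in probability as $n\to\infty$, and $\Rightarrow$ denotes convergence in distribution.

### A. Uniform and power-law random graphs

Result 1, together with $\mathcal S=O(n)$ in the absence of links, shows that every network satisfies

$$\Big|\frac{2\mathcal S}{n^2\ln n}-\frac Ln\Big|\le\frac{2T}{n^2}+O\Big(\frac1{\ln n}\Big).\tag{20}$$

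Choose the network uniformly among the simple graphs with a given degree sequence. Suppose that the empirical degree distribution and its mean converge to those of a variable $D$, with $0<\mathbb ED<\infty$ and $\Pr(D\ge3)>0$.

We use the following facts [12,13]. The neighborhood of a random node converges in distribution to a branching process. Its root has $D$ children, and each later individual has $j$ children with probability $(j+1)\Pr(D=j+1)/\mathbb ED$. If $\rho$ is the survival probability, then $L/n\to\rho$ and $L_2/n\to0$. Finally, $\rho>0$ exactly when $\mathbb E[D(D-2)]>0$.

We claim that $T/n^2\to0$. Fix $\eta>0$ and an integer $k$. Call a node *thin* if some node is at distance exactly $k$ from it and its ball of radius $k$ has at most $(4k+2)/\eta$ nodes.

Suppose that some shortest path contains at least $\eta n$ nodes. Each node of the network is within distance $k$ of at most $2k+1$ of them. For large $n$, at least half of the nodes on the path are therefore thin.

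On the other hand, the expected fraction of thin nodes converges to the probability that the root of the branching process is thin. This probability tends to zero as $k\to\infty$, because the generation sizes almost surely vanish eventually or tend to infinity. By Markov's inequality, the probability that such a path exists tends to zero. This proves the claim.

Equation (8) gives $(L-1)^2\le2h^2\le L^2+nL_2$. Together with Eq. (20), we obtain

$$\boxed{\ \frac{\mathcal S}{n^2\ln n}\to\frac\rho2,\qquad\frac hn\to\frac{\rho}{\sqrt2}.\ }\tag{21}$$

Both ratios are bounded, so their ensemble averages have the same limits.

The uniform random graph $\mathbb G(n,k)$ with $2k/n\to c>0$ is uniform given its degrees, and its degree distribution tends to a Poisson law. Hence Eq. (21) holds with $\rho$ the largest solution of $\rho=1-e^{-c\rho}$. The normalized entropy tends to zero for $c\le1$ and to a positive value for $c>1$. This proves that it detects the transition at $k/n=\frac12$.

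For the power law $\Pr(D=j)=j^{-\gamma}/\zeta(\gamma)$ with $\gamma>2$, the limit is positive exactly when $\gamma<\gamma_c=3.478\ldots$, the root of $\zeta(\gamma-2)=2\zeta(\gamma-1)$ [14].

### B. The three Erdős–Rényi regimes

For finer statements we use the binomial model, in which links are present independently with probability $c/n$.

*1. Below the threshold.* For fixed $0<c<1$, one has $L/\ln n\to(c-1-\ln c)^{-1}$, and the number of components divided by $n$ tends to $1-c/2$ [1]. In addition, $n^{-1}\sum_C|C|^2\to1/(1-c)$ [15]. Since $T\le L^2=o(nL)$, Results 1 and 3 give

$$\frac{\mathcal S}{n\ln n\,\ln\ln n}\to\frac1{2(c-1-\ln c)},\qquad\frac{h^2}{n}\to\frac{c(1+c)}{4(1-c)}.\tag{22}$$

Both limits diverge as $c$ approaches one.

*2. The critical window.* Let $c=1+\omega n^{-1/3}$ with $\omega$ fixed, and let $W$ be a standard Brownian motion. Denote by $\xi_1\ge\xi_2\ge\cdots$ the lengths of the excursions of $W(t)+\omega t-t^2/2$ above its running minimum. Aldous [16] proved that the ordered component sizes, divided by $n^{2/3}$, converge in distribution in $\ell^2$ to $(\xi_j)$. Again $T\le L^2=o(nL)$, so

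$$\frac{\mathcal S}{n^{5/3}\ln n}\Rightarrow\frac{\xi_1}{3},\qquad\frac{h^2}{n^{4/3}}\Rightarrow\frac12\sum_j\xi_j^2 .\tag{23}$$

*3. Above the threshold.* Fix $c>1$. We verify the hypotheses of Result 2. With probability tending to one, $L_2$, $b$ and the diameter of $C_1$ are $O(\ln n)$ [1,13,17]. The distance between two random nodes of $C_1$, divided by $\log_cn$, tends to one [13]. These facts imply $\ell\le(1+o(1))\log_cn$.

In a breadth-first exploration, the layer following one of size $j$ is dominated by a binomial variable of mean $cj$. For any fixed $c'>c$, Chernoff's bound makes it at most $c'j+O(\ln n)$, except with probability $n^{-3}$. A union bound over roots and layers shows that all balls of radius $k$ have $O(c'^k\ln n)$ nodes.

Taking $c'$ close to $c$, we see that balls of radius $(1-\eta)\log_cn$ have at most $n^{1-\eta/2}$ nodes. This gives both $\ell\sim\log_cn$ and the remaining hypothesis. Therefore

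$$\mathcal S=\frac{nL}{2}\ln\frac{L}{2e}-\Big(\frac{\rho}{\ln c}+o(1)\Big)n\ln^2n .\tag{24}$$

It is known [18] that $(L-\rho n)/\sqrt n\Rightarrow\mathcal N(0,\sigma^2)$, with $\sigma^2=\rho(1-\rho)/[1-c(1-\rho)]^2$. Since $\Phi'(L)=\frac12\ln(L/2)$, Eq. (24) yields

$$\frac{\mathcal S-n\Phi(\rho n)}{n^{3/2}\ln n}\Rightarrow\mathcal N\big(0,\sigma^2/4\big).\tag{25}$$

### C. Random regular graphs

For fixed $b\ge3$, a uniform random $b$-regular graph is connected and has diameter $(1+o(1))\log_{b-1}n$ with probability tending to one [19]. Its balls of radius $k$ contain at most $3(b-1)^k$ nodes. Thus $\ell\sim\log_{b-1}n$, and Result 2 gives

$$\mathcal S=\frac{n^2}{2}\ln\frac{n}{2e}-(1+o(1))\frac{n\ln^2n}{\ln(b-1)}.\tag{26}$$

For two fixed degrees and large $n$, the graph of higher degree therefore has the larger entropy with probability tending to one. This is the ordering observed numerically in Ref. [4].

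## VI. CONCLUSION

We have shown that the geometric entropy measures the size of the largest component and, in small-world networks, the mean distance within it.

### A. Phase transitions

Equation (21) identifies the normalized entropy with the percolation order parameter, and Eqs. (22)–(25) describe it below, at, and above the Erdős–Rényi threshold. The normalization differs from the division by $n$ used in Refs. [3,4,7]. By Eq. (6), the entropy per node diverges at every positive mean degree, even after the entropy of the empty network is subtracted.

### B. Complexity

All connected networks of diameter $o(n)$ have the same leading entropy, $\frac12n^2\ln n$. Differences in their internal organization appear only in lower-order terms, such as the last term of Eq. (26). The particular function $\Phi$ reflects the regularization (3). The sensitivity to component sizes belongs to the metric itself, as Eq. (8) shows.

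### C. Concluding remarks

Our results concern the integral defined in Ref. [7]. The simulations of Ref. [4] replace its regularizing function by a hypercube and an overflow threshold, and they admit indefinite matrices. We make no claim about that numerical variant.

One case of the asymptotic problem remains open. For elongated networks with $T$ of order $nL$, such as a single chain, the two sides of Eq. (5) differ by a factor of up to two. We have not determined the leading constant there.

## APPENDIX A: DETERMINANT INEQUALITIES

Let $P$ be a positive definite $m\times m$ matrix with unit diagonal, so that $\sum_k\lambda_k=m$. We omit the subscript $C$.

The operator $P^{-1}\otimes P^{-1}$ on symmetric tensors has eigenvalues $1/(\lambda_k\lambda_l)$, $k\le l$. Its compression to the span of the vectors $e_i\otimes e_i$ is $P^{-1}\circ P^{-1}$. By Cauchy interlacing [10], $K^2$ is at most the product of the $m$ largest of these eigenvalues.

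Regard the corresponding $m$ pairs $\{k,l\}$ as the edges of an auxiliary graph with loops, breaking ties in favor of smaller $k+l$. Let $d_k$ be its degrees, with loops counted twice. If $\{k,l\}$ is an edge, then so is $\{1,l\}$. In particular, the loop at $1$ is present and $d_k\le d_1$. We also have

$$K^2\le\prod_k\lambda_k^{-d_k},\qquad\sum_kd_k=2m,\qquad d_k\le m+1,\qquad d_k+d_l\le m+3\quad(k\ne l).$$

The last bound holds because only $\{k,k\}$, $\{l,l\}$ and $\{k,l\}$ can be counted twice.

*Proof of Eq. (10).* Put $p_k=m+1-d_k$. Then $0\le p_k\le m+1$ and $\sum_kp_k=m(m-1)$, so $\sum_kp_k(\lambda_k-1)\le2m$. Hence

$$K^2\Delta^{m+1}\le\prod_k\lambda_k^{p_k}\le e^{2m}\prod_k\big(\lambda_ke^{1-\lambda_k}\big)^{p_k}.$$

Each base $\lambda_ke^{1-\lambda_k}$ is at most one, which gives the first bound. For $k\ge2$ we have $2d_k\le d_1+d_k\le m+3$, so $p_k\ge(m-1)/2$. The second bound follows from

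$$\prod_{k\ge2}\lambda_ke^{1-\lambda_k}=(\Delta/\lambda_1)e^{\lambda_1-1}\le\Delta/\lambda_1 .$$

*Proof of Eq. (11).* Put $f_k=\max(d_k-2,0)$. At least $f_k$ non-loop edges meet the vertex $k$, and there are at most $m-1$ non-loop edges in all. Each satisfies $f_k+f_l\le m-1$. Summing over these edges gives $\sum_kf_k^2\le(m-1)^2$.

In the bound $K\Delta\le\prod_k\lambda_k^{1-d_k/2}$, a factor with $\lambda_k\ge1$ is at most $e^{\lambda_k}$, and any other factor is at most $e^{f_ku_k/2}$. The Cauchy–Schwarz inequality completes the proof.

*Proof of Eq. (12).* We have $P^{-1}\preceq H:=yy^\top/\lambda_1+I/\lambda_2$. The Schur product theorem, applied to $(H-P^{-1})\circ(H+P^{-1})$, gives $P^{-1}\circ P^{-1}\preceq H\circ H$.

The matrix $H\circ H$ is the sum of the rank-one matrix $(y_i^2y_j^2/\lambda_1^2)$ and the diagonal matrix with entries $w_i=(2y_i^2+\lambda_1/\lambda_2)/(\lambda_1\lambda_2)$. Thus

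$$K^2\le\Big(1+\sum_i\frac{y_i^4}{\lambda_1^2w_i}\Big)\prod_iw_i\le\frac{2\lambda_2}{\lambda_1}\prod_iw_i .$$

Multiplying by $\Delta^{m+1}$, we find

$$K^2\Delta^{m+1}\le2\lambda_2^2\Big(\prod_{k\ge3}\lambda_k\Big)^{m+1}\prod_i\big(2y_i^2+\lambda_1/\lambda_2\big).$$

Equation (12) follows from $\lambda_2\le2$, $\prod_{k\ge3}\lambda_k\le e^2$, and $2^{m+3}e^{2m+2}\le e^{6m}$.

## APPENDIX B: INTEGRAL ESTIMATES

*Proof of Eq. (13).* We integrate by successive pivots, a device used on domains of this type in Ref. [20]. The pivots of $\psi$ are $\theta_i-\beta_i$, where $\beta_i\ge0$ depends only on $\theta_1,\dots,\theta_{i-1}$. The domain $\Theta$ is given by $\theta_i>\beta_i$, and $\Delta=\prod_i(1-\beta_i/\theta_i)$. For every $\beta\ge0$,

$$\int_\beta^\infty(1-\beta/t)^{\delta-1}\phi(t)\frac{dt}{t}\le2\int_0^\infty\phi(t)\frac{dt}{t}+\frac2\delta\sup\phi .$$

Indeed, $(1-\beta/t)^{\delta-1}\le2$ for $t\ge2\beta$. For $\beta<t<2\beta$, the substitution $z=1-\beta/t$ gives $dt/t\le2\,dz$. Integrating over $\theta_n,\dots,\theta_1$ in turn proves Eq. (13).

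*Logarithmic averages.* Let $Y$ be a bounded real random variable with density at most $M$. For every complex $\zeta$,

$$\mathbb E\ln|Y-\zeta|\ge-\ln(2eM).\tag{B1}$$

To see this, replace $\zeta$ by its real part, which can only decrease the left side. The minimum is then attained by the uniform law on the interval of length $1/M$ centered at that point.

Suppose in addition that $|Y|\le r\le\frac14$. Let $f$ be holomorphic near the closed unit disk, with $|f|\le1$ on the disk and $f(0)\ne0$. Then

$$\mathbb E\ln|f(Y)|\ge\max\Big\{3,\frac{\ln(4eM)}{\ln[1/(2r)]}\Big\}\ln|f(0)| .\tag{B2}$$

For the proof, write $f=f_0\prod_\zeta B_\zeta$. Here $\zeta$ runs over the zeros in $|z|<2r$, with multiplicity, and $B_\zeta(z)=(z-\zeta)/(1-\bar\zeta z)$.

By the maximum principle $|f_0|\le1$, so $-\ln|f_0|$ is nonnegative and harmonic in $|z|<2r$. Harnack's inequality gives $-\ln|f_0(Y)|\le-3\ln|f_0(0)|$.

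For each of the other factors, $|B_\zeta(Y)|\ge|Y-\zeta|/2$. Equation (B1) therefore gives $-\mathbb E\ln|B_\zeta(Y)|\le\ln(4eM)$, while $-\ln|B_\zeta(0)|\ge\ln[1/(2r)]$. Summing over all factors proves Eq. (B2).
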